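\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NG}{N_{\mathrm{G}}}
\numberwithin{equation}{section}

\begin{document}

\title[Convex stochastic optimization with heavy tails]{Convex stochastic optimization with heavy tails: the optimal sample size and a convex procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

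\begin{abstract}
We show that the optimizer of $\min_{x\in\X}\E[F(x,\xi)]$, with $F$ convex in $x\in\R^d$, can be estimated at the Gaussian rate from a heavy-tailed sample whose size is proportional to $d$. This removes the logarithmic factor, the Hessian-continuity term and the differentiability assumptions from a theorem of Bartl and Mendelson. Besides a square integrable subgradient at the optimizer, we only use a one-sided curvature condition at a single scale, and the resulting sample size is minimax optimal up to an absolute constant. The estimator has one tuning parameter and tolerates adversarial corruption. If the underlying norm is known and the curvature is also bounded from above in probability, the same rate is attained by solving logarithmically many convex programs.
\end{abstract}

\maketitle

\section{Introduction and preview}

Let $\X\subseteq\R^d$ be closed and convex, let $\xi$ be a random element of a space $\Xi$, and let $F\colon\X\times\Xi\to\R$ be convex in its first argument. We wish to solve
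\begin{equation}\tag{SO}
\min_{x\in\X}f(x),\qquad f(x):=\E[F(x,\xi)],
\end{equation}
using only independent copies $\xi_1,\dots,\xi_N$ of $\xi$. A candidate $\widehat x$ for the optimizer $x^\ast$ is judged by its \emph{estimation error} $\|\widehat x-x^\ast\|$ and its \emph{prediction error} $f(\widehat x)-f(x^\ast)$.

In a smooth problem the benchmark comes from the central limit theorem. Let $\HH$ be the Hessian of $f$ at $x^\ast$, let $\GG$ be the covariance of $\nabla F(x^\ast,\xi)$, and set
\begin{equation}\label{eq:parameters}
\|z\|:=\langle\HH z,z\rangle^{1/2},\qquad
\sigma^2:=\lambda_{\max}(\HH^{-1}\GG),\qquad
\NG(r):=\frac{\tr(\HH^{-1}\GG)}{r^2}.
\end{equation}
The best one can hope for, called the \emph{optimistic guess} by Bartl and Mendelson \cite[Section 2.2]{BM}, is that
\begin{equation}\label{eq:guess}
N\gtrsim\max\{d,\NG(r)\}
\end{equation}
observations give estimation error $r$ and prediction error of order $r^2$, with a failure probability that is exponentially small in $Nr^2/\sigma^2$. With heavy tails, minimizing the sample average does not achieve this.

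The main result of \cite{BM}, Theorem 2.9 there, comes close. A median-of-means tournament has these errors with probability $1-2\exp(-cN\min\{1,r^2/\sigma^2\})$, provided that
\begin{equation}\label{eq:BM}
N\gtrsim\max\{d\log(2d),\,N_{\mathrm H,\mathcal E},\,\NG(r)\},\qquad
N_{\mathrm H,\mathcal E}=\frac d\alpha\log\big(r_0^\alpha\,\E[K(\xi)]+2\big).
\end{equation}
Here $\nabla^2F(\cdot,\xi)$ is assumed to be $\alpha$-H\"older in operator norm, with constant $K(\xi)$, within distance $r_0$ of $x^\ast$. The tournament uses the norm $\|\cdot\|$ and several other unknown quantities. It is not known to be computationally feasible, and finding a feasible substitute is raised as a challenge in \cite[Remark 1.2]{BM}.

\begin{example}[Portfolio optimization]\label{ex:PO}
The gap between \eqref{eq:guess} and \eqref{eq:BM} can be polynomial in $d$. Take $F(x,\xi)=\exp(-Y-\langle X,x\rangle)$ with $\xi=(X,Y)$ and $X$ Gaussian, which is exponential utility maximization in the Bachelier model. Then \eqref{eq:BM} leads to the requirement $N\gtrsim d^{3/2}$; see \cite[Corollary 2.10]{BM}.
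\end{example}

\emph{Our contribution} has two parts. First, the threshold \eqref{eq:guess} is correct. It holds under the hypotheses of \cite{BM} with the H\"older condition deleted, and in fact under a single inequality that involves no second derivatives. The procedure needs only the confidence level and, for corrupted data, a bound on the number of corrupted points. Second, if the norm is known, as it is in \cite{BM}, and a mild upper bound on the curvature holds, then the tournament can be replaced by convex programming.

\smallskip
\noindent\textbf{Plan of the article.}
Section \ref{sec:main} states the results, describes the two procedures and discusses earlier work. Section \ref{sec:applications} gives applications, including the comparison with \cite{BM}. Section \ref{sec:sets} contains the geometric estimates on random convex sets, and Section \ref{sec:proofs} the proofs of the main results. Section \ref{sec:concluding} records what remains open.

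\section{Main results}\label{sec:main}

\subsection{Curvature without a Hessian}
Throughout, $c,c',C,C_0,\dots$ are positive absolute constants.

\begin{assumption}[Convexity]\label{ass:convex}
The function $F(\cdot,\gamma)$ is convex and continuous on $\X$ for every $\gamma\in\Xi$, and $F(x,\xi)$ is integrable for every $x\in\X$. There are $x^\ast\in\X$ and a square integrable random vector $g(\xi)$ such that, for all $x\in\X$,
\begin{align*}
D(x,\xi)&:=F(x,\xi)-F(x^\ast,\xi)-\langle g(\xi),x-x^\ast\rangle\ge0,\\
\ell(x)&:=\langle\E[g(\xi)],x-x^\ast\rangle\ge0.
\end{align*}
\end{assumption}

Thus $g(\xi)$ is a subgradient at $x^\ast$, and $\ell\ge0$ is the first order condition for optimality. In the differentiable case $g(\xi)=\nabla F(x^\ast,\xi)$.

From now on $\GG$ is the covariance of $g(\xi)$, $\HH$ is an \emph{arbitrary} positive definite matrix, and $\|\cdot\|$, $\sigma^2$, $\NG$ are given by \eqref{eq:parameters}. The matrix $\HH$ is tied to the problem only through the next condition.

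\begin{assumption}[Curvature at scale $r$]\label{ass:lower}
The numbers $r>0$ and $M\ge1$ satisfy
\[
\E\big[\min\{D(x,\xi),Mr^2\}\big]\ge\frac{r^2}{4}
\quad\text{for all }x\in\X\text{ with }\|x-x^\ast\|=r.
\]
\end{assumption}

If $\HH=\nabla^2f(x^\ast)$ and $r$ is small, then $\E[D(x,\xi)]$ is close to $r^2/2$. The assumption asks that half of this mean survive truncation at $Mr^2$. It concerns one point $x$ at a time and places no upper bound on $D$.

The prediction error involves the quantity
\[
\omega(s):=\sup\{\E[D(x,\xi)]:x\in\X,\ \|x-x^\ast\|\le s\},
\]
which is of order $s^2$ when $f$ has a bounded Hessian near $x^\ast$. By definition,
\begin{equation}\label{eq:excess}
f(x)-f(x^\ast)\le\ell(x)+\omega(\|x-x^\ast\|).
\end{equation}

\subsection{Gaussian rates at the optimal sample size}
For an integer $k\ge1$, a \emph{$k$-corruption} of the sample is obtained by replacing at most $k/2$ of the $\xi_i$ by arbitrary elements of $\Xi$. The replacement may depend on the whole sample, and the sample itself is a $k$-corruption.

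\begin{theorem}[Estimation and prediction error]\label{thm:main}
Suppose that Assumptions \ref{ass:convex} and \ref{ass:lower} hold, and that
\begin{equation}\label{eq:conditions}
N\ge C\max\{Md,\NG(r)\},\qquad 1\le k\le cN\min\Big\{\frac1M,\frac{r^2}{\sigma^2}\Big\}.
\end{equation}
With probability at least $1-2\exp(-c'k)$, for every $k$-corruption of the sample, the trimmed tournament of Section \ref{sec:procedures} has a winner, and every winner $\widehat x$ satisfies
\[
\|\widehat x-x^\ast\|\le2r,\qquad f(\widehat x)\le f(x^\ast)+r^2+\omega(2r).
\]
The tournament depends on no parameter other than $k$.
\end{theorem}

In particular, confidence $1-\delta$ is reached once
\begin{equation}\label{eq:complexity}
N\ge C\left(M\Big(d+\log\frac1\delta\Big)+\NG(r)+\frac{\sigma^2}{r^2}\log\frac1\delta\right).
\end{equation}
None of these terms can be reduced.

\begin{proposition}[Optimality]\label{prop:lower}
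Let $\X=\R^d$ and $\HH=\Id$. Fix $r>0$, $M\ge2$, $0<\delta\le1/20$ and a positive semidefinite matrix $\GG$. Suppose that a procedure, which may know $F$, has estimation error at most $2r$ with probability at least $1-\delta$ in every problem that satisfies Assumptions \ref{ass:convex} and \ref{ass:lower} with $\mathrm{Cov}[g(\xi)]\preceq\GG$. Then \eqref{eq:complexity} holds with an absolute constant $c$ in place of $C$.
\end{proposition}

\subsection{Gaussian rates by convex programming}
The second procedure needs an upper bound on the curvature, although only in probability.

\begin{assumption}[Curvature from above]\label{ass:upper}
Each $F(\cdot,\gamma)$ is a finite convex function on $\R^d$, $g(\xi)$ is a subgradient of $F(\cdot,\xi)$ at $x^\ast$, and there is $\Lambda\ge1$ such that
\[
\P[D(x,\xi)>\Lambda r^2]\le\frac{10^{-6}}{M}
\quad\text{for all }x\in\R^d\text{ with }\|x-x^\ast\|\le r.
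\]
\end{assumption}

By Markov's inequality, this bound follows from a condition on $f$ alone: if $\E[D(x,\xi)]\le br^2$ on that ball, with $b\ge1$, one may take $\Lambda=10^6Mb$.

\begin{theorem}[A convex procedure]\label{thm:convex}
Suppose that Assumptions \ref{ass:convex}, \ref{ass:lower} and \ref{ass:upper} hold, and that
\[
N\ge C\max\{Md,\NG(r)\},\qquad 1\le k\le cN\min\Big\{\frac1{M\Lambda^2},\frac{r^2}{\sigma^2}\Big\}.
\]
Let $\HH$, $r$, $k$, a point $a_0\in\X$ and a number $R_0\ge\max\{r,\|a_0-x^\ast\|\}$ be given. The halving procedure of Section \ref{sec:procedures} approximately solves at most $1+\lceil\log_2(R_0/r)\rceil$ convex programs, each in $O(Nd)$ variables. With probability at least $1-2\exp(-c'k)$, for every $k$-corruption of the sample, its output $\widehat x\in\X$ satisfies
\[
\|\widehat x-x^\ast\|\le4r,\qquad f(\widehat x)\le f(x^\ast)+r^2+\omega(4r).
\]
\end{theorem}

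The sample size does not depend on $R_0$. Outside the ball of radius $r$ around $x^\ast$, the proof uses only convexity.

\subsection{The procedures}\label{sec:procedures}
Write $F_i:=F(\cdot,\xi_i')$, where $(\xi_i')_{i\le N}$ is the observed, possibly corrupted, sample.

\smallskip
\noindent\emph{The trimmed tournament.}
For $x,y\in\X$, discard the $k$ largest and the $k$ smallest of the numbers $F_i(x)-F_i(y)$, and let $T(x,y)$ be the sum of the remaining ones. A \emph{winner} is a minimizer over $\X$ of
\[
\Psi(x):=\sup_{y\in\X}T(x,y).
\]

\smallskip
\noindent\emph{The halving procedure.}
Choose coordinates in which $\HH=\Id$, let $B$ be the closed Euclidean unit ball, and put
\[
\rho:=10^{-4}r.
\]
One step takes a centre $a\in\X$ and a radius $R$. Translate so that $a=0$ and let $\Y:=\X\cap RB$. The variables are $\bar x\in\R^d$, a matrix $Q\succeq0$, and $w_i\in[0,1]$, $y_i,h_i\in\R^d$ for $i\le N$. The constraints are
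\begin{gather}
\sum_iw_i=N-k,\quad\sum_iy_i=(N-k)\bar x,\quad y_i\in w_i\Y,\quad\bar x-y_i\in(1-w_i)\Y,\label{eq:P1}\\
\tr Q\le R^2,\quad y_iy_i^\top\preceq w_iQ,\quad(\bar x-y_i)(\bar x-y_i)^\top\preceq(1-w_i)Q,\label{eq:P2}\\
\Big\|\sum_ih_i\Big\|\le N\rho,\qquad\sum_i\frac{h_ih_i^\top}{w_i}\preceq\frac{N^2\rho^2}{k}\Id.\label{eq:P3}
\end{gather}
If $w_i=0$ we require $h_i=0$, and terms containing a division by $w_i$ are zero. The step minimizes
\begin{equation}\label{eq:objective}
\sum_{i=1}^N\Big(w_iF_i(y_i/w_i)+\max_{z\in\Y}\big(\langle h_i,z\rangle-w_iF_i(z)\big)\Big)
\end{equation}
up to an additive error $N\rho R$, and returns $\bar x$, which lies in $\Y$ by \eqref{eq:P1}.

Let $J\ge0$ be the least integer with $8r2^J\ge R_0$. Starting from $a_0$, the procedure performs steps with $R=8r2^J,8r2^{J-1},\dots,8r$. Each returned point is the next centre, and the last one is $\widehat x$.

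Each step is a convex program. The matrix constraints become linear matrix inequalities on taking Schur complements, and \eqref{eq:objective} is a sum of perspectives of convex functions and of maxima of linear functions. In the intended solution, $w$ is the indicator of a set of typical observations, $\bar x=x^\ast$, $y_i=w_ix^\ast$, and $h_i$ is $w_i$ times the centred subgradient at $x^\ast$. The objective is then a duality gap.

\begin{remark}
For $\X=\R^d$, the point $w_i=1-k/N$, $\bar x=y_i=h_i=0$, $Q=\frac{R^2}{2d}\Id$ is an explicit interior point relative to the equality constraints. Evaluating \eqref{eq:objective} takes $N$ concave maximizations over a ball. In the usual oracle model, the ellipsoid method \cite{GLS} therefore performs a step in time polynomial in $N$, $d$ and the logarithms of $R$, $1/r$ and a bound for the $|F_i|$ on $\Y$. For other sets $\X$ one needs, as usual, a separation oracle and a ball inside $\Y$.
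\end{remark}

\subsection{Related literature}
Tournaments and their analysis through a multiplier term and a quadratic term come from Lugosi and Mendelson \cite{LM}. Min-max formulations appear in \cite{AC,LL}, and Oliveira and Resende \cite{OR} use trimmed means in this way for regression. For a fixed random positive semidefinite matrix with $L_4$--$L_2$ norm equivalence, a lower bound without $\log d$ follows from the work of Oliveira \cite{Ol}; see also \cite{Zh}. This handles quadratic $F$, but it does not control a Hessian that varies with $x$, which is the source of $N_{\mathrm H,\mathcal E}$.

Our replacement is Lemma \ref{lem:helly}. That lemma is the compression argument from the scenario approach of Calafiore and Campi \cite{CC}, and is a relative of the fractional Helly theorem \cite{Ka}. The new step is to apply it to sublevel sets of $D$ cut by a net of \emph{half-spaces}. Unlike a net of points, this needs no modulus of continuity.

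More recent results concern different settings. Mendelson \cite{Me} treats general function classes and losses of the residual with bounded second derivative, given a distance oracle. Jiang and Pananjady \cite{JP} obtain instance-optimal bounds in expectation, up to logarithmic factors, for smooth strongly convex objectives with mean-square Lipschitz gradient noise. Zhang et al.\ \cite{ZW} find the sharp confidence term for Lipschitz objectives, with moment bounds at every query point and unrestricted computation. Gao et al.\ \cite{GL} give efficient algorithms for corrupted samples when the gradients have bounded covariance. In our theorems, moments of the subgradient are needed only at $x^\ast$.

For mean estimation, Gaussian rates in polynomial time are due to Hopkins \cite{Ho}. Lemma \ref{lem:noise} is a stability statement in the style of Diakonikolas, Kane and Pensia \cite{DKP}. Its proof combines their minimax argument with Gaussian rounding as in Depersin and Lecu\'e \cite{DL}. The smoothing in Lemma \ref{lem:upper} is a PAC-Bayesian device (compare \cite{AC,Ol}), and \eqref{eq:P1}--\eqref{eq:P2} is a lift-and-project relaxation in the spirit of \cite{LS}.

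\section{Applications}\label{sec:applications}

We use the elementary inequality
\begin{equation}\label{eq:truncation}
\min\{z,b\}\ge z-\frac{z^2}{4b}\qquad(z\ge0,\ b>0).
\end{equation}

\subsection{Twice differentiable problems}
In addition to Assumption \ref{ass:convex}, let $F(\cdot,\gamma)$ be twice continuously differentiable and $g(\xi)=\nabla F(x^\ast,\xi)$. Put $A:=\nabla^2F(x^\ast,\xi)$, and suppose that $\HH:=\E[A]$ is positive definite. For $x=x^\ast+v$ let
\[
\mathcal E_{\mathrm H}(x):=\sup_{t\in[0,1]}\big|\langle(\nabla^2F(x^\ast+tv,\xi)-A)v,v\rangle\big|.
\]
Assumptions 2.5 and 2.7(b) of \cite{BM} are
\begin{gather}
\E[\langle Az,z\rangle^2]\le L\quad\text{whenever }\|z\|=1,\label{eq:L}\\
\P\big[\mathcal E_{\mathrm H}(x)>\tfrac18\|x-x^\ast\|^2\big]\le c_1\quad\text{whenever }x\in\X,\ \|x-x^\ast\|\le r_0,\label{eq:E}
\end{gather}
where $c_1$ is small in terms of $L$. We do not impose the H\"older condition, Assumption 2.7(a) of \cite{BM}.

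\begin{corollary}\label{cor:smooth}
Suppose that \eqref{eq:L} and \eqref{eq:E} hold with $c_1\le1/(16L)$. Let $r\le r_0$ and $N\ge C\max\{Ld,\NG(r)\}$. For a suitable $k$, with probability at least $1-2\exp(-cN\min\{1/L,r^2/\sigma^2\})$, the trimmed tournament satisfies
\[
\|\widehat x-x^\ast\|\le r,\qquad f(\widehat x)\le f(x^\ast)+\omega(r)+r^2/4.
\]
If moreover $F(\cdot,\gamma)$ is convex and twice continuously differentiable on $\R^d$, and \eqref{eq:E} holds on the whole ball with $c_1\le10^{-7}/L$, then Theorem \ref{thm:convex} applies with $M=2L$ and $\Lambda=10^4L$.
\end{corollary}

In the setting of \cite{BM}, let $c_{\mathrm H}\ge1/2$ be half the supremum of $\|\nabla^2f\|_{\mathrm{op}}$ within distance $1$ of $x^\ast$. Then $\omega(r)\le c_{\mathrm H}r^2$, so the prediction error is at most $2c_{\mathrm H}r^2$. Hence \cite[Theorem 2.9]{BM} holds with \eqref{eq:guess} in place of \eqref{eq:BM}. When $\X=\R^d$, its hypotheses also suffice for the convex procedure.

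\begin{proof}
Let $x=x^\ast+v$ with $0<\|v\|=s\le r_0$. Put $Z:=\langle Av,v\rangle/s^2$ and $\Omega:=\{\mathcal E_{\mathrm H}(x)\le s^2/8\}$. Then $\E[Z]=1$, $\E[Z^2]\le L$, and Taylor's formula gives $|2D(x,\xi)/s^2-Z|\le1/8$ on $\Omega$. By \eqref{eq:truncation} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac2{s^2}\E\big[\min\{D(x,\xi),2Ls^2\}\big]
&\ge\E[\min\{Z,4L\}]-\E[Z1_{\Omega^c}]-\frac18\\
&\ge\frac{15}{16}-\sqrt{Lc_1}-\frac18\ge\frac12.
\end{align*}
So Assumption \ref{ass:lower} holds with $M=2L$ at every scale $s\le r_0$. Apply Theorem \ref{thm:main} at scale $r/2$ with the largest admissible $k$. For the last claim,
\[
\P[D(x,\xi)>\Lambda s^2]\le c_1+\P[Z>\Lambda]\le c_1+L/\Lambda^2\le10^{-6}/(2L).\qedhere
\]
\end{proof}

\subsection{Portfolio optimization}
Conditions \eqref{eq:L} and \eqref{eq:E} are assumed or verified for the portfolio problem in \cite[Section 6]{BM}. By Corollary \ref{cor:smooth}, the term $d^{3/2}$ in Example \ref{ex:PO} can be replaced by $d$. So can the term $d\log(d(v_K+2))$ for general utility functions in \cite[Corollary 3.7]{BM}.

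\subsection{Non-smooth problems}
For small $r$ no quantitative curvature hypothesis is needed, and only $f$ has to be smooth.

\begin{corollary}\label{cor:nonsmooth}
Suppose that Assumption \ref{ass:convex} holds and $\sigma>0$. Suppose that, on a neighbourhood of $x^\ast$ in $\R^d$, $F(\cdot,\xi)$ is convex, $D(x,\xi)$ is nonnegative and square integrable, and $\E[D(x,\xi)]=(\frac12+o(1))\|x-x^\ast\|^2$ as $x\to x^\ast$. Then there is $r_0>0$, depending on the problem, with the following property. For $r<r_0$, $N\ge C\NG(r)$ and a suitable $k$, the trimmed tournament satisfies
\[
\|\widehat x-x^\ast\|\le2r,\qquad f(\widehat x)\le f(x^\ast)+4r^2
\]
with probability at least $1-2\exp(-cNr^2/\sigma^2)$.
\end{corollary}

\begin{proof}
Let $u_1,\dots,u_p$ be the vertices of a polytope containing the unit ball, and put $W_r:=\max_jD(x^\ast+ru_j,\xi)/r$. By convexity, $D(x,\xi)\le rW_r$ when $\|x-x^\ast\|\le r$, and $W_r$ decreases as $r\downarrow0$. Also $\E[W_r]=O(r)$, and $W_r$ is square integrable for small $r$. Dominated convergence gives $\E[W_r^2]\to0$.

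For small $r$ we have $\E[D(x,\xi)]\ge3r^2/8$ when $\|x-x^\ast\|=r$. By \eqref{eq:truncation}, Assumption \ref{ass:lower} holds with $M=\max\{1,2\E[W_r^2]/r^2\}=o(r^{-2})$. For small $r$, therefore, $Md\le\sigma^2/r^2\le\NG(r)$ and $\omega(2r)\le3r^2$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{On intersections of random convex sets}\label{sec:sets}

From now on $\HH=\Id$, which is achieved by a linear change of variables. The random sets below are sublevel sets of Carath\'eodory functions intersected with fixed closed sets, so their points of least norm are measurable.

\begin{lemma}\label{lem:helly}
Let $s\ge d$, and let $K_1,\dots,K_s$ be independent random closed convex subsets of $\R^d$ with $\P[x\in K_j]\le q$ for all $x\in\R^d$ and all $j$. Then
\[
\P[K_1\cap\dots\cap K_s\neq\emptyset]\le\binom sdq^{s-d}.
\]
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,s\}$ let $p_J$ be the point of least norm in $\bigcap_{j\in J}K_j$, if that set is nonempty. Suppose that the full intersection is nonempty, let $p$ be its point of least norm, and put $U:=\{x:\|x\|<\|p\|\}$. The convex sets $U,K_1,\dots,K_s$ have no common point. By Helly's theorem some $d+1$ of them have no common point, and $U$ must be one of these. Thus $p=p_J$ for some $J$ with $|J|=d$.

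For a fixed $J$, the point $p_J$ is independent of $(K_j)_{j\notin J}$. The probability that it exists and belongs to all of these sets is at most $q^{s-d}$. Sum over $J$.
\end{proof}

Write $D_i:=D(\cdot,\xi_i)$ for the uncorrupted sample. Put $m:=\lceil256M\rceil$ and $n:=\lfloor N/m\rfloor$, and fix disjoint blocks $I_1,\dots,I_n\subseteq\{1,\dots,N\}$ of cardinality $m$. The blocks appear only in the analysis. For a suitable choice of the constants in \eqref{eq:conditions},
\begin{equation}\label{eq:n}
nm\ge\frac N2,\qquad n\ge\frac N{514M},\qquad n\ge600d,\qquad n\ge8k.
\end{equation}

\begin{proposition}\label{prop:curvature}
Under Assumptions \ref{ass:convex} and \ref{ass:lower}, the following holds with probability at least $1-e^{-n}$. For every $x\in\X$ with $\|x-x^\ast\|\ge2r$, at least $n/2$ of the blocks satisfy
\begin{equation}\label{eq:block}
\bar D_j(x):=\frac1m\sum_{i\in I_j}D_i(x)\ge\frac{r\|x-x^\ast\|}{16}.
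\end{equation}
\end{proposition}

\begin{proof}
Each $\bar D_j$ is convex, nonnegative and vanishes at $x^\ast$. Hence $\bar D_j(x)/\|x-x^\ast\|$ is nondecreasing along rays from $x^\ast$, and it suffices to prove the claim for $\|x-x^\ast\|=2r$.

If $x\in\X$ and $\|x-x^\ast\|=r$, the variables $\min\{D_i(x),Mr^2\}$ lie in $[0,Mr^2]$ and have mean at least $r^2/4$. The multiplicative Chernoff bound gives
\begin{equation}\label{eq:single}
\P[\bar D_j(x)\le r^2/8]\le\exp\Big(-\frac m{32M}\Big)\le e^{-8}.
\end{equation}
By monotonicity along rays, \eqref{eq:single} holds for all $x\in\X$ with $\|x-x^\ast\|\ge r$.

Let $\Theta$ be a $\frac12$-net of the unit sphere with $|\Theta|\le5^d$. For $\theta\in\Theta$ put
\[
K_j^\theta:=\{x\in\X:\langle\theta,x-x^\ast\rangle\ge r,\ \bar D_j(x)\le r^2/8\}.
\]
For fixed $\theta$ these closed convex sets are independent, and $\P[x\in K_j^\theta]\le e^{-8}$ for every $x\in\R^d$.

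Suppose that the claim fails at some $x$ with $\|x-x^\ast\|=2r$. There is $\theta\in\Theta$ with $\langle\theta,x-x^\ast\rangle\ge r$, so $x$ lies in at least $s:=\lceil n/2\rceil$ of the sets $K_j^\theta$. Take a union bound over $\theta$ and over the choice of $s$ blocks. By Lemma \ref{lem:helly}, the probability of failure is at most
\[
5^d\,2^n\,2^s\,e^{-8(s-d)}\le\exp(10d-2n)\le e^{-n}.\qedhere
\]
\end{proof}

The next lemma is used only for Theorem \ref{thm:convex}. The sets
\[
C_i:=\{u\in\R^d:D_i(x^\ast+u)\le\Lambda r^2\}
\]
need not contain a ball of radius comparable to $r$. In linear regression, for instance, they are slabs of width about $r/\sqrt d$. Nevertheless, every ellipsoid with a small Hilbert--Schmidt norm lies in most of them.

\begin{lemma}\label{lem:upper}
Under Assumption \ref{ass:upper}, the following holds with probability at least $1-e^{-n/600}$. For every $d\times d$ matrix $V$ with $\tr(VV^\top)\le1$, the inclusion $\frac r8VB\subseteq C_i$ fails for at most $n/8$ indices $i\le N$.
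\end{lemma}

\begin{proof}
Let $Z(u):=|\{i:u\notin C_i\}|$, and let $\nu$ be the uniform probability measure on $rB$. With $q=10^{-6}/M$, independence and \eqref{eq:n} give $\E\int e^Z\,d\nu\le e^{2qN}\le e^{n/600}$. So $\int e^Z\,d\nu\le e^{n/300}$ with the stated probability. We work on that event.

For $\|u\|\le r/2$, let $\nu_u$ be uniform on $u+\frac r2B$, so that $\nu_u\le2^d\nu$. If $u\notin C_i$, then by convexity $u+z$ and $u-z$ cannot both lie in $C_i$, and therefore $\nu_u(C_i^c)\ge1/2$. By Jensen's inequality,
\begin{equation}\label{eq:Z}
Z(u)\le2\int Z\,d\nu_u\le2\log\Big(2^d\int e^Z\,d\nu\Big)\le\frac n{100}.
\end{equation}

Let $\Gamma$ be a standard Gaussian vector. If $\frac r8VB\not\subseteq C_i$, the closed convex set $\{z:\frac r8Vz\in C_i\}$ misses a point of $B$, and hence misses a half-space containing that point. This half-space has Gaussian measure at least $\P[\Gamma_1\ge1]>0.158$. Since $\P[\|V\Gamma\|>4]\le1/16$,
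\[
\P_\Gamma\big[\tfrac r8V\Gamma\notin C_i,\ \|\tfrac r8V\Gamma\|\le\tfrac r2\big]\ge\frac1{11}.
\]
Summing over such $i$ and using \eqref{eq:Z} shows that there are at most $11n/100\le n/8$ of them.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Put $\zeta_i:=g(\xi_i)-\E[g(\xi)]$. For every uncorrupted index $i$ and every $x\in\X$,
\begin{equation}\label{eq:decomposition}
F_i(x)-F_i(x^\ast)=\langle\zeta_i,x-x^\ast\rangle+\ell(x)+D_i(x).
\end{equation}
The last two terms are nonnegative. We begin with the first.

\subsection{The multiplier term}

\begin{lemma}\label{lem:noise}
Under \eqref{eq:conditions}, with probability at least $1-2e^{-c'k}$, there is a set $S_0$ of at least $N-k/2$ indices such that every $S\subseteq S_0$ with $|S|=N-k$ satisfies
\begin{equation}\label{eq:stable}
\Big\|\sum_{i\in S}\zeta_i\Big\|\le N\rho,\qquad\sum_{i\in S}\zeta_i\zeta_i^\top\preceq\frac{N^2\rho^2}k\Id.
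\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\GG\ne0$. For $u>0$ put $\tau:=(\sqrt{N\tr\GG}+\sigma\sqrt{Nu})/u$, so that $\sqrt{N\tr\GG}\le u\tau$ and $N\sigma^2\le u\tau^2$. Let $\psi(t):=\max\{-\tau,\min\{t,\tau\}\}$, and note that $|t-\psi(t)|\le t^2/\tau$. For $p=1,2$ define
\[
Z_p:=\sup_{v\in B}\sum_{i=1}^N\psi(\langle\zeta_i,v\rangle)^p.
\]
Each summand is bounded by $\tau^p$, has variance at most $\sigma^2\tau^{2p-2}$, and has mean at most $\sigma^2\tau^{p-2}\le u\tau^p/N$. The function $\psi^p$ is $2\tau^{p-1}$-Lipschitz and vanishes at $0$. By symmetrization and contraction, the supremum of the centred process has expectation at most $4\tau^{p-1}\sqrt{N\tr\GG}\le4u\tau^p$.

Talagrand's inequality \cite[Chapter 12]{BLM} states that the supremum $Z$ of a centred empirical sum, with summands bounded by $b$ and of variance at most $s^2$, satisfies $Z\le2\E[Z]+C(s\sqrt{Nu}+bu)$ with probability at least $1-e^{-u}$. Hence there is $C_0\ge1$ such that $Z_p\le C_0u\tau^p$ for $p=1,2$ with probability at least $1-2e^{-u}$. Choose $u:=k/(32C_0)$ and work on this event, on which $Z_p\le k\tau^p/32$.

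Let $Q\succeq0$ have trace $1$, and let $U$ be a centred Gaussian vector with covariance $Q$. A centred Gaussian variable exceeds its standard deviation in absolute value with probability more than $1/4$. Moreover, $|\psi(\lambda t)|\le\lambda|\psi(t)|$ for $\lambda\ge1$. Therefore
\[
\sum_i\min\{\langle Q\zeta_i,\zeta_i\rangle,\tau^2\}
\le4\,\E_U\sum_i\psi(\langle\zeta_i,U\rangle)^2
\le4Z_2\,\E[\max\{1,\|U\|^2\}]\le\frac{k\tau^2}4.
\]
Let $W:=\{w\in[0,1]^N:\sum_i(1-w_i)\le k/4\}$. For each $Q$, the indicator $w$ of $\{i:\langle Q\zeta_i,\zeta_i\rangle\le\tau^2\}$ thus lies in $W$ and satisfies $\sum_iw_i\langle Q\zeta_i,\zeta_i\rangle\le k\tau^2/4$. This sum is bilinear in $(w,Q)$, and both variables range over compact convex sets. By the minimax theorem, a single $w\in W$ satisfies the bound for all $Q$. Then $S_0:=\{i:w_i\ge1/2\}$ omits at most $k/2$ indices, and $\sum_{i\in S_0}\zeta_i\zeta_i^\top\preceq\frac12k\tau^2\Id$.

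For $S\subseteq S_0$ with $|S|=N-k$ and $v\in B$,
\[
\sum_{i\in S}\langle\zeta_i,v\rangle\le Z_1+k\tau+\frac1\tau\sum_{i\in S}\langle\zeta_i,v\rangle^2\le2k\tau.
\]
Finally, $2k\tau\le64C_0(\sqrt{N\tr\GG}+\sigma\sqrt{Nk})\le N\rho$ by \eqref{eq:conditions}. Both parts of \eqref{eq:stable} follow.
\end{proof}

In the next two subsections we work on the intersection of the events of Proposition \ref{prop:curvature}, Lemma \ref{lem:noise} and, for Theorem \ref{thm:convex}, Lemma \ref{lem:upper}. As $n\ge8k$, this intersection has probability at least $1-2e^{-c'k}$ after decreasing $c'$. Given a $k$-corruption, fix a set $S\subseteq S_0$ of exactly $N-k$ uncorrupted indices. The rest of the argument is deterministic.

\subsection{The trimmed tournament}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=x^\ast+v\in\X$ and $z_i:=F_i(x)-F_i(x^\ast)$. The $j$-th smallest of $(z_i)_{i\in S}$ is at most the $(j+k)$-th smallest of $(z_i)_{i\le N}$. So $T(x,x^\ast)\ge\sum_{i\in I}z_i$, where $I\subseteq S$ indexes the $N-2k$ smallest values within $S$.

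Since $|S\setminus I|=k$, \eqref{eq:stable} and the Cauchy--Schwarz inequality give $|\sum_{i\in I}\langle\zeta_i,v\rangle|\le2N\rho\|v\|$. The complement of $I$ meets at most $2k\le n/4$ blocks. If $\|v\|\ge2r$, at least $n/4$ of the blocks satisfying \eqref{eq:block} therefore lie inside $I$, and
\[
\sum_{i\in I}D_i(x)\ge\frac{nm}4\cdot\frac{r\|v\|}{16}\ge\frac{Nr\|v\|}{128}.
\]
By \eqref{eq:decomposition}, for every $x\in\X$,
\begin{equation}\label{eq:T}
T(x,x^\ast)\ge\frac N2\ell(x)-2N\rho\|v\|+\frac{Nr\|v\|}{128}\,1_{\{\|v\|\ge2r\}}.
\end{equation}
The right-hand side is always at least $-4N\rho r$, and it exceeds $4N\rho r$ when $\|v\|\ge2r$.

As $T(x^\ast,x)=-T(x,x^\ast)$, we get $\Psi(x^\ast)\le4N\rho r$. Any $x$ with $\Psi(x)\le\Psi(x^\ast)$ thus has $T(x,x^\ast)\le4N\rho r$. By \eqref{eq:T}, it satisfies $\|x-x^\ast\|<2r$ and $\ell(x)\le16\rho r\le r^2$. The function $\Psi$ is lower semicontinuous, being a supremum of continuous functions. So this bounded sublevel set is compact, and a winner exists. The bound on the prediction error follows from \eqref{eq:excess}.
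\end{proof}

\subsection{The halving procedure}

\begin{lemma}\label{lem:step}
Let $a\in\X$ and $R\ge8r$ satisfy $\|a-x^\ast\|\le R$. Then the program is feasible, and the point $\bar x$ returned by the step satisfies $\|\bar x-x^\ast\|<R/2$ and $\ell(\bar x)\le18\rho R$.
\end{lemma}

\begin{proof}
We may assume that $a=0$, so that $x^\ast\in\Y$. Put $\beta:=N\rho R$.

\emph{Step 1: the value of the program.}
Take $w=1_S$, $\bar x=x^\ast$, $Q=x^\ast x^{\ast\top}$, $y_i=w_ix^\ast$ and $h_i=w_i\zeta_i$. This point is feasible by \eqref{eq:stable}. For $i\in S$, \eqref{eq:decomposition} shows that the maximum in \eqref{eq:objective} is attained at $z=x^\ast$. The objective equals $\sum_{i\in S}\langle\zeta_i,x^\ast\rangle\le\beta$. From now on $(\bar x,Q,w,y,h)$ is the computed solution, whose objective is at most $2\beta$.

\emph{Step 2: a basic inequality.}
Put $x_i:=y_i/w_i\in\Y$, with $x_i:=\bar x$ if $w_i=0$. In \eqref{eq:objective}, test with $z=x^\ast$ for $i\in S$ and with $z=x_i$ for $i\notin S$. By \eqref{eq:decomposition},
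\[
2\beta\ge\sum_{i\in S}w_i\big(\ell(x_i)+D_i(x_i)\big)+E_1+E_2+E_3,
\]
where
\[
E_1:=\sum_{i\in S}\langle\zeta_i,y_i-w_ix^\ast\rangle,\qquad
E_2:=\sum_{i\in S}\langle h_i,x^\ast\rangle,\qquad
E_3:=\sum_{i\notin S}\langle h_i,x_i\rangle.
\]
We use that $\sum_i(1-w_i)=k$ and $\sum_{i\notin S}w_i\le k$. First,
\[
E_1=\sum_{i\in S}\langle\zeta_i,\bar x-x^\ast\rangle+\sum_{i\in S}(1-w_i)\langle\zeta_i,x^\ast\rangle-\sum_{i\in S}\langle\zeta_i,\bar x-y_i\rangle.
\]
By \eqref{eq:stable} and the Cauchy--Schwarz inequality, the first two sums are at most $2\beta$ and $\beta$ in absolute value. By \eqref{eq:P2}, the absolute value of the third is at most
\[
\sum_{i\in S}\sqrt{1-w_i}\,\langle Q\zeta_i,\zeta_i\rangle^{1/2}\le\sqrt k\,\Big(\frac{N^2\rho^2}k\tr Q\Big)^{1/2}\le\beta.
\]
Next, \eqref{eq:P2} and \eqref{eq:P3} give
\begin{align*}
|E_2|&\le\Big|\sum_{i\le N}\langle h_i,x^\ast\rangle\Big|+\sqrt k\,\Big(\sum_{i\notin S}\frac{\langle h_i,x^\ast\rangle^2}{w_i}\Big)^{1/2}\le2\beta,\\
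|E_3|&\le\sum_{i\notin S}\Big(\frac{\langle Qh_i,h_i\rangle}{w_i}\Big)^{1/2}\le\sqrt k\,\Big(\frac{N^2\rho^2}k\tr Q\Big)^{1/2}\le\beta.
\end{align*}
Altogether,
\begin{equation}\label{eq:basic}
\sum_{i\in S}w_i\big(\ell(x_i)+D_i(x_i)\big)\le9\beta.
\end{equation}

\emph{Step 3: the linear term.}
The function $\ell$ is affine, and it is nonnegative on $\Y$. Hence \eqref{eq:P1} gives $\sum_{i\le N}w_i\ell(x_i)=(N-k)\ell(\bar x)$, and $w_i\ell(x_i)\le\ell(\bar x)$ for each $i$. Thus $\sum_{i\in S}w_i\ell(x_i)\ge(N-2k)\ell(\bar x)$, and \eqref{eq:basic} yields $\ell(\bar x)\le18\rho R$.

\emph{Step 4: the distance.}
Put $V:=Q^{1/2}/R$ and $\eta:=(2048\Lambda)^{-2}$. Call an index $i$ \emph{regular} if
\[
i\in S,\qquad w_i\ge1-\eta,\qquad\tfrac r8VB\subseteq C_i.
\]
By Lemma \ref{lem:upper}, at most $k+k/\eta+n/8$ indices are not regular. This number is at most $n/4$, by \eqref{eq:n} and $k\le cN/(M\Lambda^2)$.

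By \eqref{eq:P2}, $y_i\in\sqrt{w_i}\,RVB$ and $\bar x-y_i\in\sqrt{1-w_i}\,RVB$. For regular $i$, therefore,
\[
e_i:=x_i-\bar x=\frac{1-w_i}{w_i}y_i-(\bar x-y_i)\in2\sqrt\eta\,RVB.
\]
Suppose that $\|\bar x-x^\ast\|\ge R/2$. Put $t:=2r/\|\bar x-x^\ast\|\le4r/R\le1/2$ and $\tilde x:=x^\ast+t(\bar x-x^\ast)\in\X$. Then
\[
\tilde x=tx_i+(1-t)(x^\ast+u_i),\qquad u_i:=-\frac t{1-t}e_i.
\]
For regular $i$ we have $u_i\in16\sqrt\eta\,rVB=\frac1{16\Lambda}\cdot\frac r8VB$. Since $D_i$ is convex and $D_i(x^\ast)=0$, this gives $D_i(x^\ast+u_i)\le r^2/16$. By convexity again,
\begin{equation}\label{eq:transfer}
tD_i(x_i)\ge D_i(\tilde x)-\frac{r^2}{16}.
\end{equation}
As $\|\tilde x-x^\ast\|=2r$, Proposition \ref{prop:curvature} provides at least $n/2$ blocks with $\bar D_j(\tilde x)\ge r^2/8$. At least $n/4$ of them consist of regular indices only. Summing \eqref{eq:transfer} over those blocks and using $w_i\ge1/2$,
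\[
\sum_{i\in S}w_iD_i(x_i)\ge\frac12\cdot\frac{nm}4\cdot\frac{r^2}{16t}\ge\frac{NrR}{1024}>9\beta.
\]
This contradicts \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Lemma \ref{lem:step} holds for all centres and radii on the same event. By induction, $x^\ast$ is within distance $R$ of the centre at every step. The last step has $R=8r$, so $\|\widehat x-x^\ast\|\le4r$ and $\ell(\widehat x)\le144\rho r\le r^2$. Now use \eqref{eq:excess}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
It suffices to bound $N$ from below by each term of \eqref{eq:complexity} separately. In both families below $x^\ast=\theta$. We draw $\theta$ from the prior $\mathcal N(0,t^2\Id)$ and let $t\to\infty$.

First take $F(x,\xi)=\frac12\|x-\xi\|^2$ with $\xi\sim\mathcal N(\theta,\GG)$. Here $D(x,\xi)=\frac12\|x-\theta\|^2$, so the assumptions hold. The posterior is Gaussian, with covariance tending to $\GG/N$. By Anderson's inequality, among balls of a given radius the one centred at the mean has the largest Gaussian measure. Hence $\P[\|Z\|>2r]\le\delta$ for $Z\sim\mathcal N(0,\GG/N)$. The Paley--Zygmund inequality gives $\P[\|Z\|^2\ge\tr\GG/(2N)]\ge1/12>\delta$, so $N\ge\NG(r)/8$. Projecting $Z$ onto a top eigenvector of $\GG$ gives $N\ge c\sigma^2r^{-2}\log(1/\delta)$.

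Next let $X$ be a standard Gaussian vector, and let $\varepsilon$ be an independent Bernoulli variable with mean $1/M$. Take $\xi=(\varepsilon,X,Y)$ with $Y=\varepsilon\langle X,\theta\rangle$, and
\[
F(x,\xi)=\frac M2\,\varepsilon\,(\langle X,x\rangle-Y)^2.
\]
Then $g=0$. For $\|x-\theta\|=r$, \eqref{eq:truncation} gives
\[
\E\big[\min\{D(x,\xi),Mr^2\}\big]=\frac{r^2}2\E[\min\{X_1^2,2\}]\ge\frac{5r^2}{16},
\]
so Assumption \ref{ass:lower} holds. If fewer than $d$ observations have $\varepsilon=1$, there is a direction orthogonal to all their vectors $X$, and in that direction the posterior law of $\theta$ is $\mathcal N(0,t^2)$. The conditional probability of success is then at most $4r/(t\sqrt{2\pi})$, which tends to $0$. Therefore
\[
\delta\ge\P[\mathrm{Bin}(N,1/M)<d]\ge\max\Big\{1-\frac N{Md},\ e^{-2N/M}\Big\}.
\]
Thus $N\ge Md/2$ and $N\ge\frac M2\log(1/\delta)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

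\begin{remark}[The confidence level]
The exponent in Theorem \ref{thm:main} is at best of order $N\min\{1/M,r^2/\sigma^2\}$. The second family in the last proof shows that the cap $N/M$ is unavoidable. In this one respect the optimistic guess has to be modified. In the setting of Corollary \ref{cor:nonsmooth}, the cap is inactive for all small $r$.
\end{remark}

\begin{remark}[The price of convexity]
Theorem \ref{thm:convex} assumes more than Theorem \ref{thm:main}. It needs the matrix $\HH$, the accuracy $r$, a crude bound $R_0$, and Assumption \ref{ass:upper}, which concerns points outside $\X$ when $x^\ast$ is near the boundary. We do not know whether a polynomial-time procedure can attain \eqref{eq:complexity} without knowledge of the norm, or without an upper bound on the curvature.
\end{remark}

\end{document}
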